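\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\PP}{\mathbb{CP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ep}{\epsilon}
\numberwithin{equation}{section}

\begin{document}
\title[Stability and the vector bundle Monge-Amp\`ere equation]{Stability does not govern the vector bundle Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Pingali's conjecture on the vector bundle Monge-Amp\`ere equation by exhibiting a Nakano positive, MA-stable rank-2 bundle on a rational surface which has no solution for any volume form. For the twisted equation we show that solvability can depend on the volume form itself. Consequently, solvability of the rank-2 deformed Hermitian-Yang-Mills equation can change as the K\"ahler form moves in its class, so no cohomological stability condition characterises it. On the positive side, we prove global uniqueness for rank-2 bundles on K\"ahler surfaces, and the Kobayashi-Hitchin correspondence for vortex bundles of every degree.
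\end{abstract}
\maketitle

\section{Introduction}

Yau's theorem \cite{Yau} and the Donaldson-Uhlenbeck-Yau theorem \cite{Don,UY} share a basic feature: whether the equation can be solved does not depend on the choice of the background form within its cohomology class. The vector bundle Monge-Amp\`ere (vbMA) equation of Pingali \cite{Pin},
\begin{equation}\label{vbma}
\Big(\frac{i\Theta_h}{2\pi}\Big)^n=\eta\,\Id ,
\end{equation}
contains Yau's equation when the rank is one and the Hermitian-Einstein equation when $n=1$. Here $h$ is a metric on a holomorphic bundle $E$ over a compact complex $n$-fold $M$, $\Theta_h$ is its Chern curvature, and $\eta$ is a given volume form. The main result of \cite{Pin} concerns the vortex bundles of Garc\'ia-Prada \cite{GP}.

\begin{theorem}[Pingali]\label{pingali}
Let $\phi\neq0$ be a holomorphic section of a line bundle of degree one on a compact Riemann surface $\Sigma$, and let $r_1,r_2\geq2$ be integers. The $SU(2)$-reduction of \eqref{vbma} for the associated vortex bundle on $\Sigma\times\PP^1$ is solvable exactly when $r_1>r_2$. It has at most one solution with $|\phi|_h\leq1$.
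\end{theorem}

The condition $r_1>r_2$ is an inequality for the slope $\mu_{MA}=\ch_n/\mathrm{rk}$, and this led to the following conjecture in \cite{Pin}.

\medskip
\emph{Solvability of \eqref{vbma} is equivalent to stability with respect to $\mu_{MA}$.}
\medskip

Keller and Scarpa \cite[Conjecture 1.3]{KS} proposed a version for the $Z$-critical equations of \cite{DMS}, which include the deformed Hermitian-Yang-Mills (dHYM) equation. Their version assumes in advance that $E$ has a suitably positive metric. There is evidence in the large volume limit \cite{DMS} and under symmetry: see Ghosh \cite{Gh}, Takahashi \cite{Tak}, Collins-Zhang \cite{CZ} and Li-Sun \cite{LS}. Ballal-Pingali \cite{BP} and Chen-Ghosh \cite{CG} found pointwise obstacles to the method of continuity in rank at least three. In rank two on surfaces, however, positivity is preserved \cite{BP}. We show that the conjectures fail already in this case.

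From now on $M$ is a compact connected K\"ahler surface, $E$ has rank two, and all metrics and volume forms are smooth. The stability condition needs some care. In \cite{Pin} all saturated subsheaves are tested. Read literally, this condition never holds, because very negative subsheaves have large $\ch_2$ (Section \ref{secproj}). We remove this trivial defect as follows.

\begin{definition}
A rank-2 bundle $E$ with $c_1(E)$ ample is \emph{MA-stable} if $\mu_{MA}(N)<\mu_{MA}(E)$ for every line subbundle $N$, and also for every rank-one subsheaf $N\subset E$, saturated or not, with $c_1(N)\cdot c_1(E)>0$.
\end{definition}

Our first result is proved in Section \ref{seccounter}.

\begin{theorem}\label{thmcounter}
There is a rank-2 bundle $E$ on a smooth projective rational surface with the following properties.
\begin{enumerate}
\item \emph{Positivity}: $\ch_2(E)>0$, and $E$ has a metric which is both Nakano positive and dual Nakano positive.
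\item \emph{Stability}: $E$ is MA-stable, and Mumford stable with respect to $c_1(E)$.
\item \emph{Non-existence}: equation \eqref{vbma} has no solution for any volume form $\eta$.
\end{enumerate}
\end{theorem}

By (1), this is unrelated to the recent failure of the Griffiths conjecture \cite{DX}. One might hope to rescue the correspondence by changing the notion of stability. To test this, fix a closed real $(1,1)$-form $\vartheta$ and consider, as in \cite{BP,KS}, the twisted equation
\begin{equation}\label{twisted}
R_h^2=\eta\,\Id,\qquad R_h=\frac{i\Theta_h}{2\pi}+\vartheta\,\Id .
\end{equation}
Its solvability depends on $\vartheta$ only through the class $[\vartheta]$, since $h$ can be changed conformally. Following \cite{Pin}, we call $R_h$ \emph{MA-positive} if $\tr\big(i\xi\wedge(R_h\wedge \xi^\dagger+\xi^\dagger\wedge R_h)\big)>0$ for every nonzero endomorphism-valued $(1,0)$-covector $\xi$. Nakano and dual Nakano positivity together imply this \cite[Lemma 2.4]{Pin}.

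\begin{theorem}\label{thmeta}
Let $M$ be the blow-up of $\PP^2$ at a point, with exceptional curve $C$ and line class $H$, and let $E$ be the pullback of $T\PP^2(-1)$. Let $0<\ep\leq10^{-7}$ and
\[
a=1-\ep,\qquad b=2a+6\ep^2,\qquad [\vartheta]=(b-\tfrac12)H-aC .
\]
There are volume forms $\eta_0,\eta_1$ of the same total mass such that \eqref{twisted} has an MA-positive solution for $\eta_0$ and has no solution at all for $\eta_1$.
\end{theorem}

\begin{corollary}\label{cordhym}
For this $M$ and $E$ there are cohomologous K\"ahler forms $\chi_0,\chi_1$ and an angle $\hat\theta\in(0,\frac\pi2)$ such that the dHYM equation
\begin{equation}\label{dhym}
\mathrm{Im}\Big(e^{-i\hat\theta}\big(\chi\,\Id-\tfrac{1}{2\pi}\Theta_h\big)^2\Big)=0
\end{equation}
is solvable for $\chi=\chi_0$ but not for $\chi=\chi_1$.
\end{corollary}

Thus no condition on the pair $(E,[\chi])$ is equivalent to solvability of \eqref{dhym}. In this example $E$ is simple and has a $Z$-positive metric for both forms. So the conjecture of Keller and Scarpa fails for every definition of $Z$-stability that depends only on cohomology classes.

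The non-existence statements cover metrics without any symmetry or positivity. This rests on the next theorem, proved in Sections \ref{secHE} and \ref{secuniq}.

\begin{theorem}\label{thmuniq}
Let $E$ be a rank-2 bundle on a compact K\"ahler surface, and suppose that $\alpha=\frac12c_1(E)+[\vartheta]$ is a K\"ahler class. If \eqref{twisted} has a solution, then the following hold.
\begin{enumerate}
\item \emph{Positivity}: every solution is Griffiths positive and MA-positive, and $E$ is Mumford polystable with respect to $\alpha$.
\item \emph{Uniqueness}: any two solutions differ by a holomorphic automorphism of $E$.
\end{enumerate}
\end{theorem}

Local uniqueness near MA-positive solutions was known \cite{Pin,ZZ}. Finally, in Section \ref{secvortex} we remove the restrictions on the degree and the parameters from Theorem \ref{pingali}.

\begin{theorem}\label{thmvortex}
Let $L_1,L_2$ be line bundles of degrees $d_1>d_2$ on $\Sigma$, let $\ell\geq1$ be an integer, and let
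\[
0\to L_1\boxtimes\OO(\ell)\to V\to L_2\boxtimes\OO(\ell+2)\to0
\]
be the extension on $\Sigma\times\PP^1$ defined by $0\neq\phi\in H^0(\Sigma,L_1\otimes L_2^{-1})$. Let $\zeta$ be an area form on $\Sigma$ of mass $\ch_2(V)=\ell d_1+(\ell+2)d_2$, and let $\omega_{FS}$ have area one. The following are equivalent.
\begin{enumerate}
\item \emph{Stability}: $\ell d_1<(\ell+2)d_2$.
\item \emph{Existence}: equation \eqref{vbma} on $V$ with $\eta=\zeta\wedge\omega_{FS}$ has a solution.
\end{enumerate}
The solution is unique up to automorphisms among all Hermitian metrics on $V$.
\end{theorem}

Theorem \ref{pingali} is the case $d_1=r_1+1$, $d_2=r_1$, $\ell=2r_2$. The existence part overlaps with results of \cite{Gh,CZ}, which are proved by a priori estimates and treat invariant metrics. We use instead a substitution that makes the reduced equation semilinear.

\section{Hermitian-Einstein interpretation}\label{secHE}

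We write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and use one letter for a line bundle and its first Chern class. In a local unitary frame, with Pauli matrices $\tau_1,\tau_2,\tau_3$, write
\[
R_h=\omega\,\Id+F,\qquad F=\sum_{j=1}^3\Phi_j\tau_j,\qquad \gamma=-\tfrac12\tr(F\wedge F)=-\sum_j\Phi_j^2 .
\]
The $\Phi_j$ are real $(1,1)$-forms, $\omega$ is a closed form in $\alpha$, and $\int_M\gamma=c_2(E)-\frac14c_1(E)^2$. Two-forms commute and the $\tau_j$ anticommute, so $F\wedge F=-\gamma\,\Id$. Hence \eqref{twisted} is equivalent to
\begin{equation}\label{system}
\omega\wedge F=0,\qquad \omega^2=\eta+\gamma .
\end{equation}
This is a system of the Calabi-Yang-Mills type studied in \cite{Pin2,Gh}.

Suppose that $\omega>0$ at a point and $\omega\wedge F=0$. Then $\Phi_j$ has eigenvalues $\pm\lambda_j$ with respect to $\omega$, where $\lambda_j\geq0$, and $\gamma=\sum\lambda_j^2\,\omega^2\geq0$. Define the norm of a $(1,0)$-form by $|\xi|^2\omega^2=\frac{i}{2\pi}\xi\wedge\bar\xi\wedge\omega$. Diagonalising $\Phi_j$ gives
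\begin{equation}\label{pointwise}
\Big|\frac{i}{2\pi}\,\xi\wedge\bar\xi'\wedge\Phi_j\Big|\leq\lambda_j|\xi||\xi'|\,\omega^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmuniq}(1)]
Where $\omega^2>0$, the form $\omega$ is definite, so $\gamma\geq0$ and $\omega^2\geq\eta$. Thus the set $\{\omega^2>0\}$ is open and closed. It is non-empty because $\alpha^2>0$. So $\omega$ is definite everywhere, and it is positive because $\alpha$ is K\"ahler. The first equation of \eqref{system} now says that $h$ is conformal to a Hermitian-Einstein metric. Hence $E$ is polystable \cite{Kob}. The second equation gives $\sum\lambda_j^2<1$.

For a unit vector $v$ we have $\langle R_hv,v\rangle=\omega+\sum c_j\Phi_j$ with $\sum c_j^2=1$. This form is positive, since $\sum|c_j|\lambda_j<1$. For $\xi=\xi_0\Id+\sum\xi_j\tau_j$, the form in the definition of MA-positivity equals
\[
4\Big(\omega\wedge\sum_{j=0}^3i\xi_j\wedge\bar\xi_j+\sum_{j=1}^3\Phi_j\wedge(i\xi_0\wedge\bar\xi_j+i\xi_j\wedge\bar\xi_0)\Big).
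\]
By \eqref{pointwise} this is at least $8\pi\big(\sum_{j=0}^3|\xi_j|^2-2|\xi_0|\sum_{j=1}^3\lambda_j|\xi_j|\big)\omega^2$, which is positive for $\xi\neq0$.
\end{proof}

\section{Consequences of existence}

\subsection{Uniqueness}\label{secuniq}

We eliminate the bundle metric using the Hermitian-Einstein equation, and then use convexity along approximate geodesics of K\"ahler potentials. Geodesic convexity for coupled equations goes back to \cite{AGG}. The same elimination is used by Pingali and Yao \cite{PY} in their uniqueness theorem for the K\"ahler-Yang-Mills equations.

\begin{proof}[Proof of Theorem \ref{thmuniq}(2)]
Let $h_0,h_1$ be solutions, with K\"ahler forms $\omega_0$ and $\omega_1=\omega_0+dd^c\varphi_1$, where $\det h_1=e^{-2\varphi_1}\det h_0$.

Suppose first that $E$ is not stable. Then each $h_j$ splits $E$ orthogonally into two holomorphic line bundles \cite{Kob}. After applying an automorphism, the two splittings agree. On each summand the two twisted curvature forms are cohomologous K\"ahler forms with square $\eta$. They coincide by Calabi's uniqueness theorem, so the metrics on that summand are proportional.

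Now let $E$ be stable. By Chen's theorem \cite{Chen}, for each $\delta>0$ there is a smooth path of K\"ahler forms $\omega_t=\omega_0+dd^c\varphi_t$, $0\le t\le 1$, with $\varphi_0=0$ and the given $\varphi_1$, such that $u=\dot\varphi_t$ satisfies
\begin{equation}\label{geod}
(\dot u-2|\partial u|_t^2)\,\omega_t^2=\delta\,\omega_0^2 .
\end{equation}
By \cite{Don,UY} there is a unique metric $k_t$ with $\det k_t=\det h_0$ whose trace-free curvature $F$ satisfies $\omega_t\wedge F=0$. It is smooth in $t$ by the implicit function theorem, since $E$ is simple. At $t=0,1$ it is conformal to $h_0,h_1$. Therefore
\[
I(t)=\int_Mu\,(\eta+\gamma-\omega_t^2)
\]
vanishes at $t=0$ and $t=1$.

Put $X=k_t^{-1}\dot k_t$. It is trace-free and Hermitian, and $\dot F=\frac{i}{2\pi}\bar\partial\partial X$, with covariant derivatives. The Bianchi identity gives $\dot\gamma=dd^c\,\tr(XF)$. Hence
\[
J:=\int_Mu\,\dot\gamma=\int_M\tr(XF)\wedge dd^cu .
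\]
Write $\partial X=\sum\xi_j\tau_j$. Differentiating $\omega_t\wedge F=0$ gives $dd^cu\wedge F=-\omega_t\wedge\dot F$. Pairing with $X$ and integrating by parts, we get
\[
J=-2\int_M\sum_j|\xi_j|_t^2\,\omega_t^2 .
\]
On the other hand, a direct integration by parts gives $J=-2\int_M\frac{i}{2\pi}\sum\xi_j\wedge\bar\partial u\wedge\Phi_j$. By \eqref{pointwise} and the Cauchy-Schwarz inequality,
\[
|J|\leq2\Big(\int_M|\partial u|_t^2\,\gamma\Big)^{1/2}\Big(\frac{|J|}{2}\Big)^{1/2},\qquad\text{so}\qquad|J|\leq2\int_M|\partial u|_t^2\,\gamma .
\]
Since $\gamma\geq0$, equation \eqref{geod} now gives
\[
\frac{d}{dt}\int_Mu\,\gamma\geq\int_M(\dot u-2|\partial u|_t^2)\,\gamma\geq0,\qquad
\frac{d}{dt}\int_Mu\,\omega_t^2=\delta\,\alpha^2 .
\]
Thus $I'(t)\geq2\int_M|\partial u|_t^2\,\eta-\delta\alpha^2$, and $\int_0^1\int_M|\partial u|_t^2\,\eta\,dt\leq\delta\alpha^2/2$.

Finally, $|\partial u|_0^2\leq(\tr_{\omega_0}\omega_t)|\partial u|_t^2$, and $\int_M(\tr_{\omega_0}\omega_t)\,\eta\leq K\int_M\omega_0\wedge\omega_t=K\alpha^2$ with $K$ independent of $\delta$ and $t$. Hence
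\[
\int_M|\partial\varphi_1|_0\,\eta\leq\int_0^1\!\!\int_M|\partial u|_0\,\eta\,dt=O(\sqrt\delta).
\]
Letting $\delta\to0$, we find that $\varphi_1$ is constant. So $\omega_1=\omega_0$, $k_1=k_0$, and $h_1$ is a constant multiple of $h_0$.
\end{proof}

\subsection{A volume inequality}

For a line bundle $S$, let $\vol(S)=\limsup_k2h^0(S^k)/k^2$. Part (1) below is the argument of \cite[Lemma 3.1]{Pin}. Part (2) is the new obstruction.

\begin{proposition}\label{propvol}
Suppose that $c_1(E)$ is ample and \eqref{vbma} has a solution. Let $0\to S\to E\to Q\to0$ be an exact sequence with $S,Q$ line bundles. Then
\begin{enumerate}
\item $S^2\leq Q^2$, with equality only if the sequence splits;
\item $\vol(S)\leq Q^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Chern forms of the induced metrics are
\begin{equation}\label{gauss}
\omega_S=R_{11}-\theta,\qquad\omega_Q=R_{22}+\theta ,
\end{equation}
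where $R_{11},R_{22}$ are the diagonal entries of $R_h$. The form $\theta\geq0$ is the square of the second fundamental form, and vanishes identically only if the sequence splits. Since $R_{11}+R_{22}=2\omega$ and $\omega\wedge(R_{11}-R_{22})=0$,
\[
\omega_Q^2-\omega_S^2=4\,\omega\wedge\theta\geq0
\]
pointwise. This proves (1). Griffiths positivity gives $\omega_Q>0$. Demailly's holomorphic Morse inequality \cite{Dem} states that $\vol(S)\leq\int_{\{\omega_S>0\}}\omega_S^2$. The right-hand side is at most $\int_M\omega_Q^2=Q^2$.
\end{proof}

\section{Special cases}

\subsection{Projective space}\label{secproj}

Let $A$ be an ample line bundle and $E$ any rank-2 bundle. For large $k$, a general section of $E\otimes A^k$ has isolated zeros. So $A^{-k}\subset E$ is saturated, and $\mu_{MA}(A^{-k})=k^2A^2/2\to\infty$. Hence no $E$ satisfies the slope inequality for all saturated subsheaves, although $T\PP^2$ solves \eqref{vbma} \cite[Section 4.1]{Pin}.

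In the twisted setting, even positive saturated subsheaves can violate the inequality. Take $E=T\PP^2(-1)$ with its homogeneous metric and $\vartheta=\frac25\omega_{FS}$, where $\omega_{FS}\in c_1(\OO(1))$. By homogeneity, $\omega=\frac9{10}\omega_{FS}$, $\omega\wedge F=0$ and $\gamma=\frac34\omega_{FS}^2$. So \eqref{twisted} holds with $\int\eta=\frac3{50}$. The twisted slope inequality for a line bundle $N\subset E$ reads $(N+[\vartheta])^2<\int\eta$. It fails for the saturated subsheaf $\OO\subset E$, since $[\vartheta]^2=\frac4{25}$. The necessity statements in the arXiv versions of \cite[Theorem 1.2]{Pin} and \cite[Theorem 1.1]{KS} should therefore be read for subbundles.

\subsection{A stable positive bundle without solutions}\label{seccounter}

We prove Theorem \ref{thmcounter}. Consider the Hirzebruch surface $\mathbb F_8$, with fibre class $f$, negative section $C$, and a section disjoint from $C$, of class $P=C+8f$. Let $M$ be the blow-up at a point of the latter section. Let $e$ be the exceptional curve, and $B$ the strict transform of that section, of class $P-e$. The classes $P,C,e$ are orthogonal, with squares $8,-8,-1$. So every divisor class $N$ satisfies
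\begin{equation}\label{square}
N^2=\tfrac18(N\cdot P)^2-\tfrac18(N\cdot C)^2-(N\cdot e)^2 .
\end{equation}
The system $|P|$ is base point free, contracts $C$ and $e$, and embeds their complement. Hence $P$ contains a form $\omega_P\geq0$ which is positive outside $C\cup e$.

Two binary quartics without a common zero give a sequence $0\to\OO(-4)\to\OO^2\to\OO(4)\to0$ on $\PP^1$. Pull it back to $M$, push it out along $\OO(-4f)\to\OO(B-4f)$, and tensor with $\OO(kP+f-e)$, where $k\geq2$. We obtain
\[
0\to S\to E\to Q\to0,\qquad S=(k+1)P-3f-2e,\qquad Q=kP+5f-e .
\]
With $n=8k+5$, the intersection numbers with $(P,C,e)$ are $(n,-3,2)$ for $S$ and $(n,5,1)$ for $Q$. By \eqref{square},
\begin{equation}\label{numbers}
S^2=\frac{n^2-41}{8},\qquad\ch_2(E)=\frac{n^2-37}{8}>0,\qquad Q^2=\frac{n^2-33}{8}.
\end{equation}
The pushout changes nothing away from $B$, and $B\cap C=\emptyset$. So $E|_C\cong\OO(1)^2$; in particular the sequence does not split. Also $E|_e\cong\OO(2)\oplus\OO(1)$.

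\begin{lemma}\label{lempos}
For large $k$, $E$ has a Nakano and dual Nakano positive metric.
\end{lemma}

\begin{proof}
The bundle $E(-kP)$ does not depend on $k$, and is a sum of positive line bundles on each of $C$ and $e$. Choose a metric on it whose restrictions to these curves are positively curved. Let $v$ be a smooth function which equals the squared norm of a defining section near each of the two curves. Multiply the metric by $e^{-Kv}$. At points of $C\cup e$, this adds a positive multiple of $K\,\Id$ to the normal-normal block of the curvature and leaves the other blocks unchanged. The tangential block is positive. So for large $K$ the curvature is Nakano and dual Nakano positive along $C\cup e$, and hence near it. Adding $k\omega_P\Id$, with $k$ large, makes it so everywhere.
\end{proof}

Fix such a $k$. Then $c_1(E)$ is ample.

\begin{lemma}\label{lemstab}
$E$ is MA-stable, and Mumford stable with respect to $c_1(E)$.
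\end{lemma}

\begin{proof}
Let $N\subset E$ have rank one and $N\cdot c_1(E)>0$. Passing to the double dual does not decrease $\ch_2$, so we may assume that $N$ is a line bundle. We must show that $N^2<\ch_2(E)$. We may assume $N^2>0$, and then $N\cdot P>0$ by the Hodge index theorem.

Either $N$ maps into $S$, or it maps nontrivially to $Q$. So $N=S-G$ or $N=Q-G$ with $G$ effective. In the second case $G\neq0$, because the sequence does not split. If $G\cdot P\geq1$, then $N^2\leq(n-1)^2/8<\ch_2(E)$, since $n\geq21$. Otherwise $G=j_1C+j_2e$ with integers $j_1,j_2\geq0$, and
\[
(N\cdot C,\,N\cdot e)=(8j_1-3,\;2+j_2)\quad\text{or}\quad(8j_1+5,\;1+j_2).
\]
By \eqref{square}, $N^2\leq S^2$ in the first case and $N^2\leq Q^2-3$ in the second. Both are less than $\ch_2(E)$.

Now let $N$ be any saturated rank-one subsheaf, with quotient $N'\otimes I_Z$. Then
\[
\ch_2(E)=\tfrac12(N^2+N'^2)-\mathrm{length}(Z),\qquad N^2-N'^2=(N-N')\cdot c_1(E).
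\]
If $N\cdot c_1(E)\geq N'\cdot c_1(E)$, then $N\cdot c_1(E)>0$ and $N^2\geq\ch_2(E)$, which we have just excluded. So $E$ is Mumford stable. If $N$ is a subbundle, then $Z=\emptyset$, and $N^2<N'^2$ is the required inequality $N^2<\ch_2(E)$.
\end{proof}

The class $8S-3C$ has intersection numbers $(8n,0,16)$. It has positive square and positive degree on the nef class $P$, so Riemann-Roch gives $\vol(8S-3C)\geq(8S-3C)^2$. As $C$ is effective,
\[
\vol(S)\geq\frac{(8S-3C)^2}{64}=\frac{n^2-32}{8}>Q^2 .
\]
By Proposition \ref{propvol}, equation \eqref{vbma} has no solution. This proves Theorem \ref{thmcounter}.\qed

\subsection{Dimensional reduction on the blow-up of the plane}\label{secred}

We turn to Theorem \ref{thmeta}, using the $U(2)$-invariant ansatz of Calabi \cite{Cal}. Let $M$ be the blow-up of $\PP^2$ at $0\in\mathbb C^2$, and let $H$ be the line at infinity. On $\mathbb C^2\setminus0$ put
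\[
s=\log|z|^2,\qquad\sigma=dd^cs,\qquad\nu=\frac{i}{2\pi}\partial s\wedge\bar\partial s .
\]
Primes denote $s$-derivatives. We have $\sigma^2=\nu^2=0$, $dd^cv(s)=v'\sigma+v''\nu$ and $\int_Mv\,\sigma\wedge\nu=\int_{\mathbb R}v\,ds$. A smooth function of $s$ is smooth on $M$ when it is smooth in $e^s$ near $C$ and in $e^{-s}$ near $H$. Invariant volume forms are the forms $\eta=g(s)\,\sigma\wedge\nu$ for which $g\,e^{-s}(1+e^s)^2$ is smooth and positive on $M$.

We take for $\vartheta$ the K\"ahler form which equals $dd^c\psi$ on $\mathbb C^2\setminus0$, where
\[
\psi=as+(b-\tfrac12-a)\log(1+e^s).
\]
Then $\alpha=bH-aC$ is K\"ahler. By \eqref{system}, the mass of $\eta$ must be
\[
\mathcal V=b^2-a^2-\tfrac34\in[2,3].
\]

The bundle $E$ is the pullback of $\mathbb C^3/\OO(-1)$. It is simple, and over $\mathbb C^2$ it is equivariantly the trivial bundle with fibre $\mathbb C^2$. The image of $(1,0,0)$ spans a subbundle $S\cong\OO(C)$, whose fibre at $z\neq0$ is $\mathbb Cz$. The standard quotient metric is $(1+e^s)^{-1}$ times the Euclidean metric on $S$, and is Euclidean on $S^\perp=z^\perp$. The stabiliser of $z$ acts on $S$ and $S^\perp$ by different characters. So the invariant metrics $h$ are obtained by multiplying the standard one by $e^{-f_1}$ on $S$ and by $e^{-f_2}$ on $S^\perp$, with $f_1,f_2$ smooth invariant functions on $M$. Put
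\begin{gather*}
A=\psi+\log(1+e^s)+f_1,\qquad B=\psi+f_2,\qquad\rho=e^{B-A},\\
x=A',\qquad y=B',\qquad m=\tfrac12(x+y),\qquad w=x-y,\\
p=x-1+\rho,\qquad q=y+1-\rho .
\end{gather*}
Then $\rho'=-w\rho$, and
\begin{equation}\label{ends}
(x,y)\to(a,a)\ \text{ as }s\to-\infty,\qquad(x,y,\rho)\to(b+\tfrac12,\,b-\tfrac12,\,0)\ \text{ as }s\to\infty .
\end{equation}

\begin{lemma}\label{lemode}
An invariant metric solves \eqref{twisted} with $\eta=g\,\sigma\wedge\nu$ if and only if
\begin{equation}\label{ode}
2x'p=\rho w^2+g=2y'q .
\end{equation}
The equation $x'p=y'q$ is equivalent to
\begin{equation}\label{he}
(mw)'=2(1-\rho)\,m' .
\end{equation}
\end{lemma}

\begin{proof}
On $\mathbb C^2\setminus0$, $R_h$ is the normalised curvature of the metric which is $e^{-A}$ times Euclidean on $S$ and $e^{-B}$ times Euclidean on $S^\perp$. The Chern forms of $S$ and $E/S$ for this metric are $dd^c(A-s)$ and $dd^c(B+s)$.

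The off-diagonal part $\beta$ of the $\bar\partial$-operator is a $(0,1)$-form with values in $\mathrm{Hom}(S^\perp,S)$, and does not depend on $A,B$. For $A=B=0$ the curvature vanishes, so in that case $\theta=\sigma$ in \eqref{gauss} and $\nabla^{1,0}\beta=0$. In general the metric on $\mathrm{Hom}(S^\perp,S)$ is multiplied by $\rho$. Hence $\theta=\rho\sigma$ and $\nabla^{1,0}\beta=-w\,\partial s\wedge\beta$. Therefore
\[
R_{11}=p\,\sigma+x'\nu,\qquad R_{22}=q\,\sigma+y'\nu,\qquad R_{12}\wedge R_{21}=-\rho w^2\,\sigma\wedge\nu ,
\]
and $R_{12}\wedge\sigma=R_{12}\wedge\nu=0$. This gives \eqref{ode}. Substituting $x=m+w/2$ and $y=m-w/2$ shows that $x'p-y'q=(mw)'-2(1-\rho)m'$.
\end{proof}

\subsection{Existence for one volume form}

We use $m\in[a,b]$ as the variable, and dots for $m$-derivatives. Choose a smooth function $\rho$ on $[a,b]$ with
\begin{equation}\label{profile}
\rho(a)=2\ep,\qquad\rho(b)=0,\qquad-1\leq\dot\rho<0,\qquad\dot\rho(a)=-\frac{4\ep(1-2\ep)}{a},
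\end{equation}
and with $\int_a^b\rho\,dm=3\ep^2$. This is possible because the functions satisfying \eqref{profile} form a convex set. That set contains uniform approximations to $\max(2\ep-(m-a),0)$, whose integral is $2\ep^2$. It also contains uniform approximations to the affine function with the same end values, whose integral is $\ep(b-a)>3\ep^2$.

Define
\[
w(m)=\frac2m\int_a^m(1-\rho),\qquad\Lambda(m)=-\frac{w\rho}{\dot\rho}.
\]
Then $w(a)=0$, and $w(b)=1$ because $b=2a+6\ep^2$. The function $\Lambda$ is smooth on $[a,b]$ and positive inside. It vanishes at both ends, with $\dot\Lambda(a)=1$ and $\dot\Lambda(b)=-1$.

Let $m(s)$ be a non-constant solution of $m'=\Lambda(m)$. Integrating $ds=dm/\Lambda$ shows that $e^s(b-m)/(m-a)$ is a smooth positive function of $m\in[a,b]$. Hence $m$ is smooth on $M$, the function $(1+e^s)\rho$ is smooth and positive on $M$, and $m'\sigma\wedge\nu$ is a volume form.

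Define $A,B$ by $(A+B)'=2m$ and $B-A=\log\rho$. Then $f_2-f_1=\log((1+e^s)\rho)$ is smooth on $M$. So is $f_1+f_2$, because its $s$-derivative is smooth and vanishes on $C$ and $H$. Thus we have a smooth metric on $E$. Since $\rho'=\dot\rho\Lambda=-w\rho$, our $w$ agrees with $x-y$, and \eqref{he} holds by construction. So \eqref{ode} holds with
\[
g=2x'p-\rho w^2=m'\big((2+\dot w)\,p+w\dot\rho\big).
\]

It remains to check that the bracket is positive on $[a,b]$. We have $w\leq2(b-a)/b\leq1+6\ep^2$, so $m\dot w=2(1-\rho)-w>0$. Also $m+\rho\geq a+2\ep=1+\ep$, because $\dot\rho\geq-1$. So $p=m+\frac w2-1+\rho\geq\frac w2+\ep$, and the bracket is at least $2p-w\geq2\ep$. Hence $\eta_0=g\,\sigma\wedge\nu$ is a volume form for which \eqref{twisted} is solvable. The solution is MA-positive by Theorem \ref{thmuniq}.

\subsection{Non-existence for another volume form}

Take $\eta_1=g\,\sigma\wedge\nu$ with $g=\mathcal Ve^s/(1+e^s)^2$. It has mass $\mathcal V$, and
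\begin{equation}\label{gbounds}
g\leq3e^s,\qquad\int_{-\infty}^0g\,ds\geq1 .
\end{equation}
Suppose that $h$ solves \eqref{twisted} for $\eta_1$. By Theorem \ref{thmuniq} and the simplicity of $E$, the group $U(2)$ acts on $h$ by positive constants. Since $U(2)$ is compact, $h$ is invariant. So Lemma \ref{lemode} applies.

By \eqref{ode}, $x'p$ and $y'q$ are positive. Both $x$ and $y$ increase overall, by \eqref{ends}. Hence $x',y',p,q>0$. Letting $s\to-\infty$ in $p>0$ gives
\begin{equation}\label{rhozero}
\rho(-\infty)\geq\ep ,
\end{equation}
while integrating \eqref{he} over $\mathbb R$ gives
\begin{equation}\label{mass}
\int_{\mathbb R}\rho\,m'\,ds=\frac b2-a=3\ep^2 .
\end{equation}
We show that $\rho$ cannot decay fast enough to reconcile these two facts.

\begin{lemma}\label{lemthird}
We have $0\leq w\leq3p$. In particular $\rho$ is non-increasing.
\end{lemma}

\begin{proof}
Let $\rho$ attain its maximum at $s_0\in[-\infty,\infty)$. Then $w(s_0)=0$. If $\rho(s_0)>1$, then \eqref{he} makes $w$ negative just to the right of $s_0$. So $\rho$ increases there, which is absurd. Thus $\rho\leq1$, and integrating \eqref{he} gives $w\geq0$.

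Put $W=w^2(p-w/3)$. Using $p'=x'-\rho w$ and \eqref{ode}, we find
\[
W'=wg+wy'(w-2p).
\]
So $W'>0$ wherever $W<0$. Since $W\to0$ as $s\to-\infty$, it follows that $W\geq0$.
\end{proof}

\begin{lemma}\label{lemgrad}
We have $w\leq6e^{s/2}$.
\end{lemma}

\begin{proof}
We claim that $\rho w/p\leq3/4$. Where $\rho\leq1/4$, this follows from Lemma \ref{lemthird}. Where $\rho>1/4$, monotonicity of $\rho$ and \eqref{mass} give $m-a\leq12\ep^2$. There $w=2(m-y)\leq2(m-a)\leq24\ep^2$ and $p\geq\rho-\ep\geq\rho/2$. So $\rho w/p\leq48\ep^2$, proving the claim.

By \eqref{ode}, \eqref{gbounds} and Lemma \ref{lemthird},
\[
(w^2)'\leq2wx'=\frac wp(\rho w^2+g)\leq\frac34w^2+9e^s .
\]
That is, $(e^{-3s/4}w^2)'\leq9e^{s/4}$. Because $h$ is smooth along $C$, we have $w=O(e^s)$ as $s\to-\infty$. Integrating from $-\infty$ gives $w^2\leq36e^s$.
\end{proof}

By Lemma \ref{lemgrad} and \eqref{rhozero}, $\rho(s)\geq\ep\exp(-\int_{-\infty}^0w)\geq e^{-12}\ep$ for $s\leq0$. Next, $\omega=m\sigma+m'\nu$ and $\omega^2\geq\eta_1$, so $(m^2)'\geq g$. By \eqref{gbounds}, $m(0)^2-a^2\geq1$. Since $m(0)+a\leq3$, we get $m(0)-a\geq1/3$. Now \eqref{mass} yields
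\[
3\ep^2\geq\tfrac13e^{-12}\ep,\qquad\text{that is,}\qquad\ep\geq\tfrac19e^{-12}>10^{-7}.
\]
This contradiction proves Theorem \ref{thmeta}.\qed

\subsection{The deformed Hermitian-Yang-Mills equation}

\begin{proof}[Proof of Corollary \ref{cordhym}]
Completing the square, as in \cite{JY,KS}, turns \eqref{dhym} into
\[
\Big(\frac{i\Theta_h}{2\pi}+\cot\hat\theta\;\chi\,\Id\Big)^2=\frac{\chi^2}{\sin^2\hat\theta}\,\Id .
\]
In our example $\mathcal V=[\vartheta]^2+b-1>[\vartheta]^2$. So we can define $\hat\theta\in(0,\frac\pi2)$ by $\cos^2\hat\theta=[\vartheta]^2/\mathcal V$. The K\"ahler class $\tan\hat\theta\,[\vartheta]$ has square $\mathcal V\sin^2\hat\theta$. By Yau's theorem it contains K\"ahler forms $\chi_j$ with $\chi_j^2=\sin^2\hat\theta\;\eta_j$, for $j=0,1$. After a conformal change of $h$, equation \eqref{dhym} for $\chi_j$ becomes \eqref{twisted} for $\eta_j$. Theorem \ref{thmeta} now applies.
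\end{proof}

For this equation, $Z$-positivity means MA-positivity of the twisted curvature \cite[Section 2]{KS}. A conformal change of the solution for $\chi_0$ has the same twisted curvature with respect to $\chi_1$. So $Z$-positive metrics exist for both forms, as asserted in the introduction.

\subsection{The vortex bundle}\label{secvortex}

Let $L$ be a line bundle of degree $d>0$ on $\Sigma$, with a holomorphic section $\phi\neq0$. For a metric $h$ on $L$, write
\[
\kappa=\frac{i\Theta_h}{2\pi},\qquad\rho=|\phi|_h^2,\qquad\Gamma=\frac{i}{2\pi}\nabla^{1,0}\phi\wedge\nabla^{0,1}\phi^\dagger .
\]
In our normalisation, the Monge-Amp\`ere Vortex equation of \cite{Pin} is
\begin{equation}\label{vortex}
(\ell+\rho)(\ell+2-\rho)\,\kappa=(1-\rho)(\zeta+\Gamma).
\end{equation}

\begin{proposition}\label{propvortex}
Let $\ell>0$ be real, and let $\zeta$ be an area form of mass $\mu$. Equation \eqref{vortex} has a solution if and only if $\mu>\ell(\ell+2)d$. The solution is unique and satisfies $\rho\leq1$.
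\end{proposition}

\begin{proof}
For a solution, $\rho$ never equals $\ell+2$, and it vanishes somewhere. So $\rho<\ell+2$. At a maximum of $\rho$ we have $\kappa\geq0$, and hence $\rho\leq1$.

For $0\leq r\leq1$ put
\[
D(r)=\sqrt{(\ell+r)(\ell+2-r)},\qquad\Psi(r)=r\exp\int_0^r\frac{D(t)-D(0)}{tD(0)}\,dt .
\]
Then $\Psi(r)/r$ is smooth and positive, and $r\Psi'/\Psi=D/D(0)$. So $\Psi$ is a diffeomorphism onto $[0,\Psi(1)]$. Away from the zeros of $\phi$ we have $dd^c\log\rho=-\kappa$ and $\Gamma=\frac{i}{2\pi}\partial\rho\wedge\bar\partial\rho/\rho$. Since $D'=(1-r)/D$,
\[
D(0)\,dd^c\log\Psi(\rho)=-D(\rho)\,\kappa+\frac{1-\rho}{D(\rho)}\,\Gamma .
\]
Thus \eqref{vortex} is equivalent to $dd^c\log\Psi(\rho)=-G(\Psi(\rho))\,\zeta$ away from the zeros, where
\[
G(\Psi(r))=\frac{1-r}{D(0)D(r)} .
\]
We have $G'<0$, $G(0)=1/(\ell(\ell+2))$ and $G(\Psi(1))=0$. Extend $G$ smoothly to $[0,\infty)$, with $G'<0$ and $G\to-\infty$.

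Fix a metric $h_0$ with Chern form $d\zeta/\mu$, where $d$ is the degree, and let $\rho_0=|\phi|_{h_0}^2$. The relation $\Psi(\rho)=\rho_0e^v$ matches smooth metrics with $\rho\leq1$ and smooth functions $v$ with $\rho_0e^v\leq\Psi(1)$. The equation becomes
\begin{equation}\label{semilinear}
dd^cv=\Big(\frac d\mu-G(\rho_0e^v)\Big)\zeta .
\end{equation}
Every solution of \eqref{semilinear} satisfies $\rho_0e^v\leq\Psi(1)$, because $G\geq0$ at a maximum of $\rho_0e^v$. Integrating \eqref{semilinear} gives $d<G(0)\mu$, which is the stated condition. Uniqueness follows by multiplying the difference of two equations by the difference of the solutions and integrating, since $G'<0$.

Conversely, suppose $d/\mu<G(0)$. We use sub- and supersolutions, as in Kazdan-Warner \cite{KW}. A very negative constant is a subsolution. Choose $v_0$ with $dd^cv_0\leq(d/\mu-G(0))\zeta$ in a small neighbourhood of the zeros of $\phi$. Outside that neighbourhood, $-G(\rho_0e^{v_0+K})\to\infty$ uniformly as $K\to\infty$. So $v_0+K$ is a supersolution for large $K$, and \eqref{semilinear} has a smooth solution.
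\end{proof}

\begin{proof}[Proof of Theorem \ref{thmvortex}]
Put $L=L_1\otimes L_2^{-1}$, $d=d_1-d_2$ and $\mu=\ell d_1+(\ell+2)d_2>0$. Since $(\ell+1)(d_1+d_2)=\mu+d>0$, the class $c_1(V)$ is ample. Uniqueness therefore follows from Theorem \ref{thmuniq}. The extension does not split, so Proposition \ref{propvol}(1) shows that existence implies $\ell d_1<(\ell+2)d_2$.

Conversely, this inequality is equivalent to $\mu>\ell(\ell+2)d$. So \eqref{vortex} has a solution $h$. The reduction in \cite[Section 4.4]{Pin} does not use the degrees (see also \cite[Section 4]{BP}). It shows that metrics on $L_1,L_2$ with ratio $h$ and Chern forms $\kappa_1,\kappa_2$ give a solution of \eqref{vbma} when
\begin{equation}\label{pair}
2(\ell+\rho)\,\kappa_1=\zeta+\Gamma=2(\ell+2-\rho)\,\kappa_2 .
\end{equation}
Define the forms $\kappa_1,\kappa_2$ by \eqref{pair}. Then $\kappa_1-\kappa_2=\kappa$ by \eqref{vortex}. The identity $dd^c\rho=\Gamma-\rho\kappa$ gives $\int\Gamma=\int\rho\kappa$. Adding the two equations in \eqref{pair} and integrating, we get $\ell\int\kappa_1+(\ell+2)\int\kappa_2=\mu$. Together with $\int\kappa_1-\int\kappa_2=d$, this forces $\int\kappa_j=d_j$. So $\kappa_2$ is the Chern form of a metric $h_2$ on $L_2$, and $\kappa_1$ is the Chern form of $hh_2$.
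\end{proof}

\medskip
\noindent\textbf{Postscript}: Theorem \ref{thmcounter} and Corollary \ref{cordhym} concern ordinary vector bundles, but Theorem \ref{thmeta} uses a non-integral twist. We have not shown that solvability can depend on $\eta$ when $\vartheta=0$. We also leave open the problem of characterising the bundles for which \eqref{vbma} is solvable for at least one volume form.

\end{document}
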